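\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\dirac}{{\mathbf D}}
\newcommand{\inv}[1]{{\widehat{#1}}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\mH}{{\mathcal H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\divv}{div}
\newcommand{\pv}{\,\text{{\rm p.v.\!}}}

\begin{document}

\title[Inverting the right spin factor]
{Inverting the right spin factor using one energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ros\'en's theorem that a tangential or normal
boundary value problem for the time-harmonic Dirac equation on a Lipschitz
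domain is well posed precisely when its spin integral equation is uniquely
solvable. One energy inequality for the Cauchy singular integral inverts the
spin ansatz, on both sides of the boundary and for all wave numbers in the
closed upper half-plane at once. No compactness, Fredholm theory or unique
continuation is needed. As a by-product, the inverse of the ansatz has norm at
most $\sqrt2$ for every domain and every such wave number, and this constant
is sharp.
\end{abstract}

\keywords{Dirac equation, Maxwell scattering, integral equation, spin ansatz}
\subjclass[2010]{45E05, 78M15, 15A66}

\maketitle

\section{Introduction}

The Cauchy singular integral for the Dirac equation $\dirac F=ikF$ is
\begin{equation}  \label{eq:E}
  E_kf(x)=2\pv\int_\Sigma \Psi_k(y-x)\nu(y)f(y)\,d\sigma(y),
  \qquad x\in\Sigma.
\end{equation}
Here $\Sigma$ bounds a Lipschitz domain in $\R^n$ with outward unit normal
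$\nu$, the kernel $\Psi_k$ is a fundamental solution, $\im k\ge0$, and the
products are Clifford products. The operators $E_k^\pm=\tfrac12(I\pm E_k)$ are
complementary projections in $L_2=L_2(\Sigma;\wedge\C^n)$, onto the Hardy
spaces of traces of interior solutions and of outgoing exterior solutions.
A boundary value problem asks for an element of a Hardy space whose
tangential part, or whose normal part, is given. For example, Maxwell
scattering by a perfect conductor embeds in the exterior tangential problem
in $\R^3$.

To turn such a problem into an integral equation, one parametrizes the Hardy
space by densities which obey pointwise constraints only.
Ros\'en~\cite{R2} does this with the \emph{spin ansatz}
\begin{equation}  \label{eq:ansatz}
  E_k^+:S^-L_2\to E_k^+L_2,\qquad E_k^-:S^+L_2\to E_k^-L_2,
\end{equation}
where $Sf=\nu f$ and $S^\pm=\tfrac12(I\pm S)$. His main theorem
\cite[Thm.~4.4]{R2}, which is Theorem~\ref{thm:main} below, says that the
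resulting integral equations are equivalent to the boundary value problems,
so that no spurious resonances occur. The difficulty lies in showing that the
maps \eqref{eq:ansatz} are invertible.

The proof in \cite{R2} starts from the static case, where $E_0S$ is
skew-adjoint. Compactness of $E_k-E_0$ then shows that the maps
\eqref{eq:ansatz} are Fredholm operators, and the method of continuity gives
index zero. Finally injectivity is derived from Stokes' theorem. In the
exterior, this last step distinguishes $\im k>0$, $k=0$ and real $k\ne0$, and
in the third case it uses Rellich's lemma on the unbounded component and a
separate argument on the bounded ones.

Our point is that the Stokes computation proves existence as well as
uniqueness, if it is applied on both sides of $\Sigma$ to the Cauchy integral
of an \emph{arbitrary} density, with no boundary condition imposed.
The result is
\begin{equation}  \label{eq:key}
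  \re(E_kf,Sf)\le0,\qquad f\in L_2.
\end{equation}
By the Lax--Milgram lemma, $E_k-S$ is therefore invertible. Since
$$
  E_k(E_k-S)=-(E_k-S)S,
$$
it maps the eigenspaces of $S$ onto those of $E_k$, and its two restrictions
are the maps \eqref{eq:ansatz}, up to factors $\pm2$. The perturbation
argument, the index theory, Rellich's lemma and the division into cases all
disappear. The proof is given in Section~\ref{sec:spin}, after notation in
Section~\ref{sec:alg} and the standard facts about Cauchy integrals, which
\cite{R2} also relies on, in Section~\ref{sec:known}. In
Section~\ref{sec:bounds} we deduce the uniform bound $\sqrt2$ for the inverses
of \eqref{eq:ansatz}. The bound in \cite[Prop.~4.3]{R2} is $2$, and for
$k\ne0$ it concerns Fredholm inverses only.

The ingredients have a history. The ansatz, the factorization of the integral
operator and the pointwise algebra are those of \cite{R2}. The flux identity
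behind \eqref{eq:key} is used for uniqueness there and in the precursor
\cite[Sec.~4]{R1}, which also argues by Fredholm theory. Both papers build on
the Clifford approach to Maxwell's equations of McIntosh and
Mitrea~\cite{McMi}. To obtain a sign for a boundary integral operator by
adding interior and exterior energies is a classical idea, surveyed by
Costabel~\cite{Co}. For $\im k>0$, the inequality \eqref{eq:key} is a form of
the Nevanlinna property of the Weyl function of a Dirac operator with a shell
interaction, for which see Behrndt, Exner, Holzmann and
Lotoreichik~\cite{BEHL} and, on Lipschitz boundaries in dimensions two and
three, Behrndt, Holzmann, Stelzer and Stenzel~\cite{BHSS}. The intertwining
identity is a standard device for pairs of projections, see
Kato~\cite[Sec.~I.4.6]{K}. What we add is the observation that this sign,
which persists for real $k$, suffices for the theorem. We know of no earlier
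proof along these lines. Dirac integral equations are developed further in
\cite{HR} and in the book \cite{R3}; we have not been able to compare with the
text of the latter.

\section{Multivector algebra}  \label{sec:alg}

We keep the notation of \cite{R2}. Let $\Omega^+\subset\R^n$, $n\ge2$, be a
bounded strongly Lipschitz domain, that is, locally the region on one side of
a Lipschitz graph. Let $\Sigma$ be its boundary, with surface measure $\sigma$
and outward unit normal $\nu$, and let
$\Omega^-=\R^n\setminus\overline{\Omega^+}$. We do not assume that $\Omega^-$
is connected.

With the Clifford product, the space of multivectors $\wedge\C^n$ is the
associative complex algebra generated by the standard basis of $\R^n$, with
relations $e_ie_j+e_je_i=2\delta_{ij}$. It carries the hermitian inner product
in which the $2^n$ products $e_{s_1}\cdots e_{s_j}$, $s_1<\dots<s_j$, are
orthonormal. Multiplication by $e_j$, from either side, permutes this basis up
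to signs and has square $I$, so it is self-adjoint. Hence multiplication by a
real unit vector $a$ is self-adjoint, and it is unitary since $a^2=1$. The
involution $w\mapsto\inv w$ is the unitary algebra automorphism with
$\inv{e_j}=-e_j$. We write $(\cdot,\cdot)$ for the inner products of both
$\wedge\C^n$ and $L_2=L_2(\Sigma;\wedge\C^n)$.

A \emph{reflection} in a Hilbert space $\mH$ is a bounded operator $A$ with
$A^2=I$. We put $A^\pm=\tfrac12(I\pm A)$, so that $A^\pm\mH$ is the eigenspace
of $A$ for the eigenvalue $\pm1$. The three operators
$$
  Sf=\nu f,\qquad Tf=\inv f,\qquad Nf=\nu\inv f\nu
$$
on $L_2$ are unitary reflections, and hence self-adjoint. The space $T^+L_2$
consists of the fields with values in the even subalgebra, and $N^+f$ and
$N^-f$ are the tangential and normal parts of $f$. From
$TSf=-\nu\inv f$ and $NSf=-\inv f\nu$ we read off that
\begin{equation}  \label{eq:anti}
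  ST+TS=0,\qquad SN+NS=0.
\end{equation}

The Dirac operator is $\dirac F=\sum_je_j\partial_jF$. Fix $k\in\C$ with
$\im k\ge0$. The outgoing fundamental solution of $\Delta+k^2$ is
$$
  \Phi_k(z)=-\frac i4\Big(\frac k{2\pi|z|}\Big)^{n/2-1}H^{(1)}_{n/2-1}(k|z|),
  \qquad k\ne0,\quad 0\le\arg k\le\pi,
$$
and $\Phi_0$ is the usual radial fundamental solution of $\Delta$. The kernel
in \eqref{eq:E} is $\Psi_k=\nabla\Phi_k-ik\Phi_k$. Away from the origin, the
Helmholtz equation gives
\begin{equation}  \label{eq:Psi}
  \sum_je_j(\partial_j\Psi_k)=\sum_j(\partial_j\Psi_k)e_j=-ik\Psi_k.
\end{equation}

\section{Known Cauchy integral results}  \label{sec:known}

This section recalls the facts which give the Hardy spaces their meaning.
None of them involves a boundary condition. The Cauchy integral of
$f\in L_2$ is
$$
  F(x)=\int_\Sigma\Psi_k(y-x)\nu(y)f(y)\,d\sigma(y),
  \qquad x\in\R^n\setminus\Sigma,
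$$
and it solves $\dirac F=ikF$ by \eqref{eq:Psi}. We quote two classical
results.
\begin{itemize}
\item[(a)] \emph{Jump relations.} The operator $E_k$ is bounded on $L_2$.
On each side of $\Sigma$, the non-tangential maximal function of $F$ is square
integrable, so that in particular $F\in L_2^{\rm loc}(\R^n)$. The
non-tangential limit of $F$ from $\Omega^\pm$ equals $\pm E_k^\pm f$ almost
everywhere.
\item[(b)] \emph{Divergence theorem.} On a bounded strongly Lipschitz open
set, the divergence theorem holds for every $C^1$ vector field which has
integrable divergence, integrable non-tangential maximal function, and
non-tangential limits almost everywhere.
\end{itemize}
For $k=0$, statement (a) describes the gradient of the harmonic single layer
potential; see Coifman, McIntosh and Meyer~\cite{CMcM} and Verchota~\cite{V}.
It carries over to all $k$, since $\Psi_k(z)-\Psi_0(z)=O(|z|^{3/2-n})$ as
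$z\to0$, so that this difference is weakly singular on $\Sigma$ and produces
no jump. Statement (b) follows by dominated convergence from the exhaustion by
smooth subdomains in \cite[Thm.~1.12]{V}.

The following is also well known, see \cite{McMi,R1}. We verify it in order to
fix the signs and to cover all $n$ and $k$.

\begin{prop}  \label{prop:known}
The operator $E_k$ is a reflection, and each Cauchy integral $F$ satisfies
the radiation condition
\begin{equation}  \label{eq:rad}
  \lim_{R\to\infty}\int_{|x|=R}|(1-\omega)F|^2\,d\sigma=0,
  \qquad\text{where }\omega=x/|x|.
\end{equation}
\end{prop}

\begin{proof}
For $x\in\Omega^-$ and $y\in\Omega^+$, equation \eqref{eq:Psi} gives
$$
  \sum_j\partial_{y_j}\big(\Psi_k(y-x)e_jF(y)\big)=(-ik+ik)\Psi_k(y-x)F(y)=0.
$$
By (a) and (b), the Cauchy integral of $E_k^+f$ thus vanishes in $\Omega^-$.
Hence $E_k^-E_k^+=0$, which means that $E_k^2=I$.

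As $r=|z|\to\infty$ we have $\Psi_k=O(r^{(1-n)/2})$ and Sommerfeld's condition
$(\partial_r-ik)\Phi_k=o(r^{(1-n)/2})$. For $k\ne0$ these follow from Hankel's
expansion \cite[Sec.~7.2]{W}, and for $k=0$ both functions are $O(r^{1-n})$.
Since $(z/r)^2=1$, we get
$$
  (1+z/r)\Psi_k(z)=(1+z/r)(\partial_r-ik)\Phi_k(z)=o(r^{(1-n)/2}).
$$
For $z=y-x$ we have $z/r=-\omega+O(1/|x|)$, uniformly in $y\in\Sigma$.
Therefore $(1-\omega)F(x)=o(|x|^{(1-n)/2})$, which gives \eqref{eq:rad}.
\end{proof}

\section{The spin ansatz and the integral equations}  \label{sec:spin}

We begin with two abstract reflections.

\begin{prop}  \label{prop:abstract}
Let $A$ and $B$ be reflections in a Hilbert space $\mH$, with $B$
self-adjoint, and assume that
\begin{equation}  \label{eq:acute}
  \re(Af,Bf)\ge0,\qquad f\in\mH.
\end{equation}
Then $A^+:B^+\mH\to A^+\mH$ is an isomorphism.
\end{prop}

\begin{proof}
Let $W=\tfrac12(A+B)$. Then $\re(BWf,f)\ge\tfrac12\|f\|^2$. So $BW$ is bounded
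from below, and only $0$ is orthogonal to its range. Hence $BW$ and $W$ are
invertible. Since $AW=\tfrac12(I+AB)=WB$, the operator $W$ maps the eigenspace
$B^+\mH$ onto the eigenspace $A^+\mH$. On $B^+\mH$ we have $W=A^+$.
\end{proof}

If $A$ and $B$ are self-adjoint and anticommute, then \eqref{eq:acute} holds
with equality, because $2\re(Af,Bf)=((AB+BA)f,f)$. The only other case that
we need is the following.

\begin{prop}  \label{prop:energy}
If $\im k\ge0$, then $\re(E_kf,Sf)\le0$ for all $f\in L_2$.
\end{prop}

\begin{proof}
Write $f^\pm=E_k^\pm f$. As $S$ is self-adjoint,
$$
  \re(E_kf,Sf)=\re\big(f^+-f^-,S(f^++f^-)\big)=(Sf^+,f^+)-(Sf^-,f^-).
$$
The Cauchy integral $F$ of $f$ has traces $\pm f^\pm$, and the vector field
$V$ with components $V_j=(e_jF,F)$ satisfies
$$
  \divv V=2\re(\dirac F,F)=-2(\im k)|F|^2\le0
  \qquad\text{in }\R^n\setminus\Sigma.
$$
By (a) and (b), we may apply the divergence theorem to $V$ in $\Omega^+$ and
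in $\Omega^-\cap\{|x|<R\}$, for large $R$. Adding the results gives
$$
  (Sf^+,f^+)-(Sf^-,f^-)\le-\int_{|x|=R}(\omega F,F)\,d\sigma
  \le\frac12\int_{|x|=R}|(1-\omega)F|^2\,d\sigma,
$$
where the last step uses $|(1-\omega)F|^2=2|F|^2-2(\omega F,F)$.
Let $R\to\infty$ and use \eqref{eq:rad}.
\end{proof}

This is enough for the main theorem of \cite{R2}.

\begin{thm}[Ros\'en]  \label{thm:main}
Assume that $\im k\ge0$ and that the domain $\Omega^+\subset\R^n$ is bounded
and strongly Lipschitz. Fix either sign in $N^\pm$, and consider the equation
$\dirac f=ikf$ with boundary condition $N^\pm f=g$.
\begin{itemize}
\item The problem in $\Omega^+$ is well posed, meaning that
$N^\pm:E_k^+L_2\to N^\pm L_2$ is invertible, if and only if
$$
  T^+S^-N^\pm E_k^+S^-h=T^+S^-g
$$
has a unique solution $h\in T^+L_2$ for each $g\in N^\pm L_2$.
The solution of the boundary value problem then has trace $f=E_k^+S^-h$.
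\item The problem in $\Omega^-$ is well posed, meaning that
$N^\pm:E_k^-L_2\to N^\pm L_2$ is invertible, if and only if
$$
  T^+S^+N^\pm E_k^-S^+h=T^+S^+g
$$
has a unique solution $h\in T^+L_2$ for each $g\in N^\pm L_2$.
The solution of the boundary value problem then has trace $f=E_k^-S^+h$.
\end{itemize}
\end{thm}

\begin{proof}
The interior integral operator is the composition
\begin{equation}  \label{eq:chain}
  T^+L_2\xrightarrow{S^-}S^-L_2\xrightarrow{E_k^+}E_k^+L_2
  \xrightarrow{N^\pm}N^\pm L_2\xrightarrow{S^-}S^-L_2
  \xrightarrow{T^+}T^+L_2,
\end{equation}
in which the middle arrow is the boundary value problem. The other four arrows
have the form $A^+:B^+L_2\to A^+L_2$, where in turn
$$
  (A,B)=(-S,T),\quad(E_k,-S),\quad(-S,\pm N),\quad(T,-S).
$$
In each pair $B$ is self-adjoint and \eqref{eq:acute} holds, by
Proposition~\ref{prop:energy} for the second pair and by \eqref{eq:anti} for
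the others. So these four arrows are isomorphisms by
Proposition~\ref{prop:abstract}. The first two show that
$h\mapsto f=E_k^+S^-h$ is a bijection from $T^+L_2$ to $E_k^+L_2$. The last
two show that $h$ solves the integral equation if and only if $N^\pm f=g$.
This proves the interior statement.

For the exterior statement, replace $E_k$ by $-E_k$ and $S$ by $-S$. This
changes neither the inequality in Proposition~\ref{prop:energy} nor
\eqref{eq:anti}.
\end{proof}

\section{Bounds for the spin ansatz}  \label{sec:bounds}

Since no compactness was used, the proof also gives explicit constants.

\begin{cor}  \label{cor:bounds}
The inverses of the maps \eqref{eq:ansatz} have norm at most $\sqrt2$.
If $P$ is one of the four restrictions of $N^\pm$ in Theorem~\ref{thm:main}
and is invertible, then the corresponding integral operator $M$ on $T^+L_2$
satisfies
$$
  \|M^{-1}\|\le4\|P^{-1}\|.
$$
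\end{cor}

\begin{proof}
In the setting of Proposition~\ref{prop:abstract}, let $h\in B^+\mH$,
$f=A^+h$ and $u=h-f$. Then $Au=-u$, so \eqref{eq:acute} gives $(u,Bu)\le0$,
or equivalently $\|B^+u\|\le\|B^-u\|$. This says that
$\|h-B^+f\|\le\|B^-f\|$, and therefore
$$
  \|h\|\le\|B^+f\|+\|B^-f\|\le\sqrt2\,\|f\|.
$$
Apply this to the four outer arrows in \eqref{eq:chain}, and to their exterior
counterparts.
\end{proof}

The bound concerns inverses only. The norm of $E_k$ itself depends on $\Sigma$
and $k$. We finish by showing that $\sqrt2$ cannot be lowered.

\begin{ex}
Let $\Omega^+$ be the unit ball and $k=0$. The Cauchy integral of the constant
$1$ equals $1$ in $\Omega^+$, by Cauchy's formula. The Cauchy integral of
$\nu$ is $\int_\Sigma\nabla\Phi_0(y-x)\,d\sigma(y)$, which vanishes in
$\Omega^+$ by Newton's shell theorem. Thus $h=1-\nu$ satisfies $Sh=-h$ and
$E_0^+h=1$. Since $|h|=\sqrt2$ at each point of $\Sigma$, we have
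$\|h\|=\sqrt2\,\|E_0^+h\|$.
\end{ex}

\end{document}
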